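\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\iss}{iss}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\sloppy

\title{Local quivers in the Zariski topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local quivers describe moduli of $\theta$-semistable quiver representations in the \'etale topology. In this paper we classify the Zariski local structure of the moduli stacks, at all polystable points, up to a factor $\Af^r$. In particular, the local quiver gives the Zariski local model in this sense exactly when the dimension vectors of the stable summands are part of an integral basis. An example shows that the factor $\Af^r$ cannot be left out of the classification. We end with an application to torus knot groups.
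\end{abstract}

\maketitle

\section{Introduction.}

Let $Q$ be a finite quiver on $k$ vertices, with oriented cycles allowed. To a dimension vector $\alpha$ and a weight $\theta \in \Z^k$, King \cite{King} associates a moduli space $M = M^{ss}_{\alpha}(Q,\theta)$ of $\theta$-semistable complex representations. A point $\xi \in M$ is given by a direct sum
\[
V_{\xi} = W_1^{\oplus m_1} \oplus \hdots \oplus W_l^{\oplus m_l}
\]
of pairwise non-isomorphic $\theta$-stable representations $W_i$, with dimension vectors $\beta_i$ and multiplicities $m_i \geq 1$. Its local quiver $Q_{\xi}$ has $l$ vertices and $\delta_{ij}-\chi_Q(\beta_i,\beta_j)$ arrows from $i$ to $j$. We put $\alpha_{\xi} = (m_1,\hdots,m_l)$. Adriaenssens and Le Bruyn \cite{AL}, extending the case $\theta=0$ of \cite{LP}, proved that $M$ at $\xi$ is \'etale isomorphic to the affine quotient $\iss_{\alpha_{\xi}} Q_{\xi}$ at the origin. This result is a standard tool in the study of singularities, see \cite{Domokos}, and the slice theorem behind it has been extended to algebraic stacks \cite{AHR}.

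These results determine the henselization of the local ring $\mathcal{O}_{M,\xi}$. Less is known about the ring itself. Schofield \cite{Schofield} identified the function field of a moduli space of stable representations with a field of matrix invariants. Reichstein \cite{Reichstein} showed that for at least $n+1$ matrices of size $n$ under conjugation, any two points of the same representation type differ by an automorphism of the quotient.

The Kronecker quiver with four arrows, $\alpha = (2,2)$ and $\theta = (-1,1)$, shows what can happen. Near a point $W^{\oplus 2}$ one of the arrows is invertible. Normalizing it to the identity identifies a Zariski neighborhood with the space of triples of $2 \times 2$ matrices up to conjugation, which is the local model. At a point $W_1 \oplus W_2$ with $W_1 \not\simeq W_2$ the local model is $\Af^6 \times \{ xy=zw \}$. This is not factorial at the origin, whereas $\mathcal{O}_{M,\xi}$ is factorial (see Section~5). So here the \'etale topology is needed. The cause turns out to be the relation $\beta_1=\beta_2$, which the local quiver does not record.

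We therefore add to the local quiver the lattice
\[
\Lambda_{\xi} = \{\, (t \cdot \beta_1,\hdots,t \cdot \beta_l) \mid t \in \Z^k \,\} \subset \Z^l .
\]
It equals $\Z^l$ precisely when $\beta_1,\hdots,\beta_l$ are part of a basis of $\Z^k$. For pointed varieties or stacks we write $(X,x) \simeq (Y,y)$ if there is an isomorphism of \emph{Zariski} open neighborhoods taking $x$ to $y$. We write $(X,x) \sim (Y,y)$ if
\[
(X \times \Af^r,(x,0)) \simeq (Y \times \Af^r,(y,0)) \quad \text{for some } r \geq 0 .
\]
Let $\MM = [\rep^{ss}_{\alpha} Q/GL(\alpha)]$ be the moduli stack, and put $H_{\xi} = GL(\alpha_{\xi})$ and $N_{\xi} = \rep_{\alpha_{\xi}} Q_{\xi}$.

\begin{theorem} \label{main}
We have $(\MM,\xi) \sim ([N_{\xi}/H_{\xi}],0)$ if and only if $\beta_1,\hdots,\beta_l$ are part of a basis of $\Z^k$. In that case, for some $r$, a Zariski neighborhood of $(\xi,0)$ in $M \times \Af^r$ is isomorphic to a Zariski neighborhood of the origin in $\iss_{\alpha_{\xi}} Q_{\xi} \times \Af^r$.

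If $\alpha$ is indivisible and the non-simple representations have codimension at least two in $N_{\xi}$, the condition on the $\beta_i$ is also necessary for $(M,\xi) \sim (\iss_{\alpha_{\xi}} Q_{\xi},0)$.
\end{theorem}

The statement on stacks is a case of a classification which covers all points. Let $\RR_{\xi}$ be the image of the restriction map of representation rings $R(GL(\alpha)) \to R(H_{\xi})$. It is computed from $\alpha_{\xi}$ and $\Lambda_{\xi}$ in Lemma~\ref{ring}.

\begin{theorem} \label{class}
Let $\xi \in M^{ss}_{\alpha}(Q,\theta)$ and $\xi' \in M^{ss}_{\alpha'}(Q',\theta')$ be arbitrary. Then $(\MM,\xi) \sim (\MM',\xi')$ if and only if there is an isomorphism $H_{\xi} \simeq H_{\xi'}$ under which $N_{\xi} \simeq N_{\xi'}$ and $\RR_{\xi} = \RR_{\xi'}$.

In particular, the triple $(Q_{\xi},\alpha_{\xi},\Lambda_{\xi})$ determines both $(\MM,\xi)$ and $(M,\xi)$ up to $\sim$.
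\end{theorem}

The proof has two steps. We first show that the two stacks become locally isomorphic after passing to the total spaces of suitable vector bundles. We then replace these bundles by trivial ones. At a stable point the second step is the classical no-name lemma \cite{BK}. At other points the stabilizer acts non-trivially on the fibers and that lemma does not apply. We prove a substitute, Theorem~\ref{cancel}, valid for all reductive groups. Its patching argument is modelled on Asanuma's theorem that fibrations in affine spaces are locally stably trivial \cite{Asanuma}.

One would like to have Theorem~\ref{class} with $\simeq$ in place of $\sim$, as Reichstein's theorem suggests. This is false, even for two points of the same type in the same variety.

\begin{theorem} \label{moduli}
There is a quiver moduli space $M$ with points $\xi_t$, $t \in \C \setminus \{0,1\}$, all of the same representation type, such that for each $t$ there are only finitely many $s$ with $(M,\xi_s) \simeq (M,\xi_t)$.
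\end{theorem}

In Theorem~\ref{main} we can take $r=0$ when $Q$ has sufficiently many arrows (Proposition~\ref{arrows}), and in the application to torus knot groups (Theorem~\ref{forest}). We have not been able to decide whether this is always so. It would imply that every moduli space of stable representations of indivisible dimension vector is covered by open subsets of affine space, an instance of a question of Gromov discussed in \cite{Banecki}. We make no attempt to bound $r$. For divisible $\alpha$ we also leave the converse for varieties open: by \cite{Schofield}, at a stable point it leads to the stable rationality problem for matrix invariants.

\section{Moduli spaces and vector bundles.}

In this section we fix the setting and find the vector bundles which exist near a point of the moduli stack. All schemes are of finite type over $\C$.

Let a reductive group $G$ act on a smooth affine variety $P$. Let $p \in P$ have closed orbit and stabilizer $H$, and let $N_p = T_pP/T_p(Gp)$ be the normal space. Every invariant open neighborhood of $p$ contains one of the form $\{ g \neq 0 \}$ with $g \in \C[P]^G$. To \emph{shrink} $P$ is to pass to such a neighborhood. We use the following consequences of Luna's work \cite{Luna}.
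\begin{itemize}
\item[(L1)] Let $\phi : P \to P'$ be an equivariant map of smooth affine $G$-varieties which is \'etale at $p$. Suppose that $\phi(p)$ also has closed orbit and stabilizer $H$. After shrinking $P$, the map $P \git G \to P' \git G$ is \'etale and $P = (P \git G) \times_{P' \git G} P'$.
\item[(L2)] For a reductive subgroup $K \subset G$, the set $P^{\langle K \rangle}$ of points with closed orbit and stabilizer $K$ is open in the smooth variety $P^K$. It is a principal $N_G(K)/K$-bundle over a smooth locally closed subvariety of $P \git G$. Finitely many of these \emph{strata} partition $P \git G$.
\end{itemize}

\begin{lemma} \label{lift}
Let $E$ and $E'$ be $G$-vector bundles on $P$.
\begin{enumerate}
\item Every $z \in E(p)^H$ is the value of an invariant section. The section can be chosen to induce any given $H$-linear splitting of
\[
0 \to E(p) \to N_z \to N_p \to 0 ,
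\]
where $N_z$ is the normal space at $z$ in the total space of $E$.
\item Every $H$-linear map $E(p) \to E'(p)$ extends to an equivariant bundle map. In particular, if $E(p) \simeq E'(p)$, then $E \simeq E'$ after shrinking $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $Gp$. Taking invariants in $\Gamma(E) \to \Gamma(E/IE)$ and $\Gamma(IE) \to \Gamma(IE/I^2E)$ gives surjections onto $E(p)^H$ and $\Hom_H(N_p,E(p))$. Two splittings differ by an element of the latter space. This proves (1), and (2) follows by applying (1) to $E^* \otimes E'$.
\end{proof}

We return to quivers. The Euler form is
\[
\chi_Q(\beta,\gamma) = \sum_v \beta(v)\gamma(v) - \sum_{a : v \to w} \beta(v)\gamma(w).
\]
As in \cite{AL}, a representation $V$ with $\theta(V)=0$ is semistable (resp.\ stable) if $\theta$ is non-negative (resp.\ positive) on its proper non-zero subrepresentations. A point $\xi \in M$ has an affine neighborhood $Y \git GL(\alpha)$, where $Y \subset \rep_{\alpha} Q$ is affine open and the orbit of $V_{\xi}$ is closed in $Y$. The ring $\mathcal{O}_{M,\xi}$ is the direct limit of the rings of functions on the open neighborhoods of $\xi$ in $\MM$. Hence the relations $\simeq$ and $\sim$ pass from the stacks to the moduli spaces.

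The stabilizer of $V_{\xi}$ is $H_{\xi}$ and the normal space is $N_{\xi}$, see \cite[\S 4]{AL}. If $S_i$ is the standard module of the factor $GL_{m_i}$ of $H_{\xi}$, then the space of $V_{\xi}$ at a vertex $v$ is $\bigoplus_i S_i^{\oplus \beta_i(v)}$. The strata of $M$ are the irreducible sets on which the \emph{representation type} $(m_1,\beta_1;\hdots;m_l,\beta_l)$ is constant. We identify $\lambda \in \Z^l$ with the character $\bigotimes_i (\det S_i)^{\lambda_i}$. Then $\Lambda_{\xi}$ consists of the restrictions of the characters of $GL(\alpha)$.

\begin{lemma} \label{ring}
\begin{enumerate}
\item An $H_{\xi}$-module $F$ is the fiber at $V_{\xi}$ of a $GL(\alpha)$-vector bundle on an invariant neighborhood if and only if $[F] \in \RR_{\xi}$. After shrinking $Y$, the bundle can be taken to be a direct summand of $Y \times A$ for a $GL(\alpha)$-module $A$.
\item The ring $\RR_{\xi}$ is generated by the coefficients of the power series
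\[
\prod_{i=1}^l \Big( \sum_j [\wedge^j S_i]\, x^j \Big)^{\lambda_i}, \qquad \lambda \in \Lambda_{\xi},
\]
and their duals. The characters which lie in $\RR_{\xi}$ are those in $\Lambda_{\xi}$. We have $\RR_{\xi} = R(H_{\xi})$ if and only if $\Lambda_{\xi} = \Z^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a bundle extends to an equivariant coherent sheaf on $\rep_{\alpha} Q$. By homotopy invariance of equivariant $K$-theory \cite{Thomason}, the class of this sheaf comes from $R(GL(\alpha))$. Derived restriction to the point $V_{\xi}$ gives $[F] \in \RR_{\xi}$.

Conversely, suppose that $A \simeq B \oplus F$ over $H_{\xi}$ for $GL(\alpha)$-modules $A$ and $B$. By Lemma~\ref{lift}, the inclusion and the projection extend to bundle maps $Y \times B \to Y \times A \to Y \times B$. After shrinking, their composite is invertible. The kernel of the second map is then a direct summand with fiber $F$.

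(2) The ring $R(GL(\alpha))$ is generated by the exterior powers of the vertex spaces and their duals. The exterior powers at $v$ restrict to the coefficients of the series for $\lambda = (\beta_1(v),\hdots,\beta_l(v))$, and these vectors generate $\Lambda_{\xi}$. Series with constant term $1$ and coefficients in a given subring form a group, whence the first claim. Taking determinants maps $\RR_{\xi}$ into $\Lambda_{\xi}$, which gives the second claim. The third follows from the first two.
\end{proof}

\section{Stably open morphisms.}

In this section we prove the patching result on which the paper rests. It involves no group action.

A morphism $X \to B$ of affine schemes is \emph{stably open} if, for some $j$, an open neighborhood of $X \times 0$ in $X \times \Af^j$ is isomorphic over $B$ to an open subscheme of some $\Af^m_B$. It is \emph{stably open at} a closed point $x$ if this holds for a neighborhood of $(x,0)$. Stable openness is preserved by affine base change, and by replacing $X$ with an affine open subscheme of some $X \times \Af^j$.

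\begin{lemma} \label{patch}
Let $X \to B$ be a morphism of affine schemes, let $\gamma \in \C[B]$, and let $x \in X$ be a closed point with $\gamma(x)=0$. Let $f,y : X \to \Af^m_B$ be $B$-morphisms. Suppose that $f$ is \'etale, that $f$ is an open immersion over $\{ \gamma = 0 \}$, and that $y$ is an open immersion over $\{ \gamma \neq 0 \}$. Then $X \to B$ is stably open at $x$.
\end{lemma}

\begin{proof}
We view $f$ and $y$ as columns of functions and take differentials relative to $B$. As $f$ is \'etale, $dy = J\, df$ for some $J \in M_m(\C[X])$. The matrix $J$ is invertible where $\gamma \neq 0$, so $JJ^* = \gamma^n I$ for some $n \geq 0$ and $J^* \in M_m(\C[X])$.

Modulo $\gamma^{2n+1}$ the map $f$ is \'etale and radicial, hence still an open immersion. Replace $X$ by a small enough affine neighborhood of $x$. Then there are a principal open set $\Omega \subset \Af^m_B$ containing $f(X)$, and columns $g \in \C[\Omega]^m$ and $w_0 \in \C[X]^m$, such that
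\[
y = g(f) + \gamma^{2n+1} w_0 .
\]
The Jacobian matrix $g'$ therefore satisfies $g'(f) \equiv J$ modulo $\gamma^{2n+1}$.

Let $t$ be the column of coordinates on $\Af^m$, and put
\[
z = f - \gamma^{n+1} J^* t, \qquad X' = z^{-1}(\Omega) \subset X \times \Af^m .
\]
Then $X'$ is an affine neighborhood of $X \times 0$. Taylor's formula on $X'$ gives
\[
g(z) \equiv g(f) - \gamma^{n+1} g'(f) J^* t \equiv g(f) - \gamma^{2n+1} t \pmod{\gamma^{2n+2}} .
\]
Hence there is a column $w \in \C[X']^m$ with
\[
y - g(z) = \gamma^{2n+1} w, \qquad w \equiv w_0 + t \pmod{\gamma}.
\]

We claim that $(z,w) : X' \to \Af^{2m}_B$ is an open immersion. Over $\{\gamma = 0\}$ it is the open immersion $(f,w_0+t)$. Over $\{\gamma \neq 0\}$ the matrix $J^*$ is invertible, so $(z,y)$ is an open immersion into $\Omega \times \Af^m$. There $(z,w)$ is its composite with the automorphism
\[
(z,y) \mapsto (z,\gamma^{-2n-1}(y-g(z))).
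\]
Thus $(z,w)$ is a morphism of smooth $B$-schemes which is an open immersion on every fiber. It is therefore \'etale and radicial, which proves the claim.
\end{proof}

\begin{theorem} \label{asanuma}
Let $X \to B$ be a smooth morphism of affine schemes. Suppose that $B$ is a finite union of reduced affine locally closed subschemes $T$ such that $X_T \to T$ is stably open. Then $X \to B$ is stably open at every closed point $x$.
\end{theorem}

\begin{proof}
We may replace $(X,x)$ at any time by an affine neighborhood of $(x,0)$ in some $X \times \Af^j$. The hypothesis also passes to closed subschemes of $B$. By Noetherian induction we may assume the result over every proper closed subscheme $B' \subset B$ containing the image of $x$.

Given such a $B'$, after a replacement there is an open immersion $X_{B'} \to \Af^m_{B'}$. Lift its coordinates to a map $f : X \to \Af^m_B$. Since $X$ is smooth over $B$ and $f$ is \'etale on the fiber through $x$, it is \'etale at $x$. So we may assume that $f$ is \'etale. If $B$ is not reduced, take $B' = B_{red}$. Then $f$ is an open immersion and we are done.

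If $B$ is reduced, choose $0 \neq \gamma \in \C[B]$ such that $B_{\gamma} = \{ \gamma \neq 0 \}$ lies in one of the pieces $T$. If $\gamma(x) \neq 0$ we are done. Otherwise take $B' = \{ \gamma = 0 \}$ and construct $f$ as above.

The morphism $X_{\gamma} \to B_{\gamma}$ is still stably open. So some neighborhood $O$ of $X_{\gamma} \times 0$ in $X_{\gamma} \times \Af^j$ is open in an affine space over $B_{\gamma}$. Let $\tau$ be the coordinates on $\Af^j$. Since $X_{\gamma}$ is affine, we may take $O = \{ e \neq 0 \}$ with $e \in \C[X]_{\gamma}[\tau]$ of constant term $1$. After substituting $\gamma^s \tau$ for $\tau$ with $s$ large, $e$ comes from an element of $\C[X][\tau]$ of constant term $1$.

Replace $X$ by $\{ e \neq 0 \} \subset X \times \Af^j$, and $f$ by $f \times id$. Now $X_{\gamma}$ has an open immersion $y$ into an affine space over $B_{\gamma}$, of the same relative dimension as the target of $f$. Multiplying by a power of $\gamma$ makes $y$ regular on $X$, and Lemma~\ref{patch} applies.
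\end{proof}

\section{Cancellation of vector bundles.}

In this section we prove a version of the no-name lemma which holds at closed orbits with arbitrary stabilizer.

\begin{theorem} \label{cancel}
Let $G$ be reductive. For $i=1,2$ let $P_i$ be a smooth affine $G$-variety, let $p_i \in P_i$ have closed orbit and stabilizer $H$, and let $E_i$ be a $G$-vector bundle on $P_i$ with a point $z_i \in E_i(p_i)^H$. Suppose that $E_1(p_1) \simeq E_2(p_2)$ as $H$-modules, and that the total spaces satisfy $(E_1,z_1) \simeq (E_2,z_2)$ equivariantly. Then for some $r$ we have, equivariantly,
\[
(P_1 \times \Af^r,(p_1,0)) \simeq (P_2 \times \Af^r,(p_2,0)),
\]
where $G$ acts trivially on $\Af^r$.
\end{theorem}

\begin{proof}
Identify invariant neighborhoods of $z_1$ and $z_2$ with one affine $G$-variety $W$. It has a base point $z$ with closed orbit, and projections $q_i : W \to P_i$. By Lemma~\ref{lift} we may assume that $q_1^*E_1 \simeq q_2^*E_2$ on $W$.

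\emph{A smooth morphism of quotients.} The kernels $E_i(p_i)$ of the maps $N_z \to N_{p_i}$ are isomorphic submodules of $N_z$. They have a common $H$-stable complement, because in each multiplicity space two subspaces of equal dimension have a common complement. By Lemma~\ref{lift} there is an invariant section $s_0$ of $E_1$ with $s_0(p_1)=z$ which induces this complement. Then $q_2 s_0$ is \'etale at $p_1$.

Let $s_1,\hdots,s_n$ generate the invariant sections of $E_1$ over $\C[P_1]^G$, and define
\[
\sigma : P_1 \times \Af^n \to E_1, \qquad \sigma(p,c) = s_0(p) + \sum_{j=1}^n c_j s_j(p).
\]
The map $(q_2 \sigma,c) : \sigma^{-1}(W) \to P_2 \times \Af^n$ is \'etale at $(p_1,0)$. By (L1) we can shrink $P_1 \times \Af^n$ to a neighborhood $U \subset \sigma^{-1}(W)$ such that, with $X = U \git G$ and $B = P_2 \git G$, the morphism $X \to B$ is smooth of relative dimension $n$ and
\begin{equation} \label{cartesian}
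U = X \times_B P_2 .
\end{equation}
It suffices to show that $X \to B$ satisfies the hypothesis of Theorem~\ref{asanuma}. Indeed, a neighborhood of the base point in some $X \times \Af^j$ is then open in $\Af^{n+j}_B$. Pulling back along $P_2 \to B$ and translating in $\Af^{n+j}$ gives the theorem with $r=n+j$.

\emph{The morphism over a stratum.} Fix a reductive subgroup $K \subset G$, and put $\Gamma = N_G(K)/K$ and $\Sigma_i = P_i^{\langle K \rangle}/\Gamma$. The $K$-fixed vectors of $E_i$ over $P_i^{\langle K \rangle}$ descend to a vector bundle $\overline{E}_i$ on $\Sigma_i$. The $s_j$ descend to sections $\overline{s}_j$ of $\overline{E}_1$, and $\overline{s}_1,\hdots,\overline{s}_n$ span every fiber by Lemma~\ref{lift}. By (L2), the variety
\[
\overline{W} = \{\, w \in W^K \mid q_i(w) \in P_i^{\langle K \rangle} \text{ for } i=1,2 \,\}/\Gamma
\]
is open both in $\overline{E}_1$ and in $\overline{E}_2$. On it we have $q_1^*\overline{E}_1 \simeq q_2^*\overline{E}_2$.

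By \eqref{cartesian}, $U^{\langle K \rangle}$ is the preimage of $P_2^{\langle K \rangle}$ under $q_2\sigma$. It also equals $U \cap (P_1^{\langle K \rangle} \times \Af^n)$, since $U$ is defined by the non-vanishing of an invariant. The scheme $X_{\Sigma_2}$ is smooth, hence reduced. It is therefore an open subvariety of $\Sigma_1 \times \Af^n$, which $\sigma$ maps into $\overline{W}$. In other words, $X_{\Sigma_2}$ is open in
\begin{equation} \label{equation}
\Big\{\, (w,c) \in \overline{W} \times \Af^n \ \Big|\ \sum_{j=1}^n c_j \overline{s}_j(q_1 w) = w - \overline{s}_0(q_1 w) \,\Big\},
\end{equation}
and its map to $\Sigma_2$ is $(w,c) \mapsto q_2(w)$.

Cover $\Sigma_2$ by finitely many affine open sets $T$ on which $\overline{E}_2$ is trivial, say of rank $d$. Then $\overline{W}_T$ is open in $\Af^d_T$, and $q_1^* \overline{E}_1$ is trivial on it. The equation in \eqref{equation} takes the form $A(w)c=b(w)$, where $A(w)$ is a $d \times n$ matrix of rank $d$. Put
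\[
O = \{\, ((w,c),\rho,t) \in X_T \times M_{n \times d}(\C) \times \Af^d \mid \det (A(w)\rho) \neq 0 \,\}.
\]
The $T$-morphism
\[
O \to \overline{W}_T \times M_{n \times d}(\C) \times \Af^n, \qquad ((w,c),\rho,t) \mapsto (w,\rho,c+\rho t)
\]
is an open immersion. Indeed, from $(w,\rho,c')$ we recover
\[
t = (A(w)\rho)^{-1}(A(w)c'-b(w)), \qquad c = c' - \rho t,
\]
and these formulas always give a solution of $A(w)c=b(w)$. So $O$ is open in an affine space over $T$.

Finally, $X_T$ is affine, so $A$ has a right inverse $\rho_0$ with entries in $\C[X_T]$. In the coordinates $(\rho-\rho_0,t)$ the set $O$ is a neighborhood of $X_T \times 0$. Thus $X_T \to T$ is stably open. As $B$ has finitely many strata, the proof is complete.
\end{proof}

\section{The local quiver.}

In this section we prove Theorems~\ref{class} and~\ref{main}, and give a range in which the affine factor is not needed.

\begin{proof}[Proof of Theorem~\ref{class}]
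The stack $\MM \times \Af^r$ has stabilizer $H_{\xi}$ and tangent space $N_{\xi} \oplus \C^r$ at $(\xi,0)$. By Lemma~\ref{ring} and restriction to $\MM \times 0$, the group $\RR_{\xi}$ is spanned by the fibers of the vector bundles defined near this point. Hence the condition is necessary.

Conversely, assume the condition. Write $G_1 = GL(\alpha)$ and $G_2 = GL(\alpha')$. Let $X_1,X_2$ be the two representation spaces, and let $Y_i \subset X_i$ be affine neighborhoods of $x_1 = V_{\xi}$ and $x_2 = V_{\xi'}$ as in Section~2. Use the given isomorphism to identify both stabilizers with a group $H$, embedded diagonally in $G = G_1 \times G_2$.

For a vertex $v$ of $Q'$, let $F_v$ be the vertex space, a $G_2$-module. Its class as an $H$-module lies in $\RR_{\xi'} = \RR_{\xi}$. By Lemma~\ref{ring}, after shrinking $Y_1$, there are a $G_1$-module $A_v$ and an equivariant decomposition
\[
Y_1 \times A_v = \mathcal{K}_v \oplus \mathcal{F}_v \qquad \text{with } \mathcal{F}_v(x_1) \simeq F_v \text{ over } H.
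\]
The resulting projections $A_v \to F_v$ form an $H$-fixed point $u_2$ of the $G$-module $L_2 = \bigoplus_v \Hom(A_v,F_v)$. Exchanging the two quivers gives $u_1 \in L_1$. Consider
\[
z = (x_1,x_2,u_1,u_2) \in Z = X_1 \oplus X_2 \oplus L_1 \oplus L_2 .
\]

Let $P_1$ be the variety of points $y \in Y_1$ together with isomorphisms $\mathcal{F}_v(y) \to F_v$ for all $v$. It is a principal $G_2$-bundle over $Y_1$. So it is a smooth affine $G$-variety with $[P_1/G] = [Y_1/G_1]$. Let $E_1 \subset Z$ be the open set where the first coordinate $y$ lies in $Y_1$ and the last coordinate restricts to an isomorphism on each $\mathcal{F}_v(y)$. Then $E_1$ is a $G$-vector bundle over $P_1$ with fibers
\[
X_2 \oplus L_1 \oplus \bigoplus_v \Hom(\mathcal{K}_v(y),F_v).
\]
The image $p_1 \in P_1$ of $z$ has stabilizer $H$. Its orbit is the preimage of $G_1x_1$, and so is closed.

In the same way $z$ has an open neighborhood $E_2 \subset Z$ which is a $G$-vector bundle over a variety $P_2$ with $[P_2/G] = [Y_2/G_2]$. Computing the normal space at $z$ in two ways gives
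\[
N_{\xi} \oplus E_1(p_1) \simeq N_{\xi'} \oplus E_2(p_2).
\]
Hence $E_1(p_1) \simeq E_2(p_2)$. Apply Theorem~\ref{cancel} and pass to quotient stacks to obtain $(\MM,\xi) \sim (\MM',\xi')$. The last assertion of the theorem follows from Lemma~\ref{ring}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The stack $[N_{\xi}/H_{\xi}]$ is the moduli stack of $(Q_{\xi},\alpha_{\xi})$ for the weight $0$. The data attached to its origin are $(H_{\xi},N_{\xi},R(H_{\xi}))$. So the first part follows from Theorem~\ref{class} and Lemma~\ref{ring}(2).

Suppose now that the non-simple representations have codimension at least two in $N_{\xi}$. By the slice theorem the same holds for the non-stable points of $Y$, after shrinking. It also holds for their image in the normal variety $Y \git GL(\alpha)$, because the preimage of a divisor contains a divisor. The stable locus of $Y$ is a principal bundle for $GL(\alpha)/\C^*$. Hence the class group of $Y \git GL(\alpha)$ is the group of $GL(\alpha)/\C^*$-equivariant line bundles on $Y$. The same is true after base change to any connected affine \'etale neighborhood of $\xi$.

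By Lemma~\ref{lift}, such a line bundle is determined near the orbit by its fiber. The fiber is a character of $H_{\xi}/\C^*$, that is, an element of
\[
\alpha_{\xi}^{\perp} = \{ \lambda \in \Z^l \mid \lambda \cdot \alpha_{\xi} = 0 \}.
\]
By Lemma~\ref{ring}, the characters which occur on Zariski neighborhoods are those in $\Lambda_{\xi}$. On the \'etale neighborhood given by a Luna slice all of them occur. Passing to the limit, we find for the local ring and its henselization
\[
\Cl(\mathcal{O}_{M,\xi}) = \Lambda_{\xi} \cap \alpha_{\xi}^{\perp} \ \subset\ \Cl(\mathcal{O}^h_{M,\xi}) = \alpha_{\xi}^{\perp}.
\]
A factor $\Af^r$ does not change this computation, and for the local model the inclusion is an equality. Thus $(M,\xi) \sim (\iss_{\alpha_{\xi}} Q_{\xi},0)$ implies $\alpha_{\xi}^{\perp} \subset \Lambda_{\xi}$. If $\alpha = \sum m_i\beta_i$ is indivisible, then $\Lambda_{\xi}$ also contains a vector $\lambda$ with $\lambda \cdot \alpha_{\xi} = 1$. Hence $\Lambda_{\xi} = \Z^l$.
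\end{proof}

At the point $W_1 \oplus W_2$ of the introduction we have $\Lambda_{\xi} = \Z(1,1)$ and $\alpha_{\xi}^{\perp} = \Z(1,-1)$. The local ring is therefore factorial, as claimed there.

\begin{proposition} \label{arrows}
Let $\Lambda_{\xi} = \Z^l$. Suppose that the arrows of $Q$ can be divided between two quivers $Q^{\circ}$ and $Q^*$ on the same vertices, such that the $W_i$ remain stable and pairwise non-isomorphic on $Q^{\circ}$, and $\chi_{Q^*}(\beta_i,\beta_j) \leq \delta_{ij}$ for all $i,j$. Then
\[
(\MM,\xi) \simeq ([N_{\xi}/H_{\xi}],0) \qquad \text{and} \qquad (M,\xi) \simeq (\iss_{\alpha_{\xi}} Q_{\xi},0).
\]
Such a division exists if, for all vertices $v$ and $w$, the number of arrows $v \to w$ is either zero or at least $2\alpha(v)\alpha(w)$.
\end{proposition}

\begin{proof}
Put $G = GL(\alpha)$ and $H = H_{\xi}$. Let $V^{\circ}$ be the restriction of $V_{\xi}$ to $Q^{\circ}$, with an affine neighborhood $Y^{\circ} \subset \rep_{\alpha} Q^{\circ}$ as in Section~2. By Lemmas~\ref{ring} and~\ref{lift}, after shrinking there are $G$-bundles $\mathcal{S}_i$ on $Y^{\circ}$ with fibers $S_i$, and isomorphisms
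\[
\bigoplus_i \mathcal{S}_i^{\oplus \beta_i(v)} \simeq Y^{\circ} \times \C^{\alpha(v)}
\]
extending the decomposition at $V^{\circ}$. A choice of bases in the spaces $\mathcal{S}_i(y)$ gives an element of $G$, well defined modulo $H$. We obtain an equivariant map $Y^{\circ} \to G/H$. Hence $Y^{\circ} = G \times^H S$, where $S$ is the fiber through $V^{\circ}$. A neighborhood of $\xi$ in $\MM$ is therefore $[(S \times \rep_{\alpha} Q^*)/H]$. After translating by an $H$-fixed vector, the base point is $(V^{\circ},0)$.

The groups $H \subset G$ are the unit groups of semisimple algebras $\mathfrak{h} \subset \mathfrak{g}$. Choose a decomposition $\mathfrak{g} = \mathfrak{h} \oplus \mathfrak{m}$ of $\mathfrak{h}$-bimodules. An element of $G$ with invertible $\mathfrak{h}$-component is uniquely of the form $(1+m)h$ with $m \in \mathfrak{m}$ and $h \in H$. So $(s,m) \mapsto (1+m) \cdot s - V^{\circ}$ gives an $H$-equivariant isomorphism
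\[
(S \times \mathfrak{m},(V^{\circ},0)) \simeq (\rep_{\alpha} Q^{\circ},0).
\]
The bimodule $\Hom(S_i,S_j)$ occurs $\beta_i \cdot \beta_j - \delta_{ij}$ times in $\mathfrak{m}$, and $\beta_i \cdot \beta_j - \chi_{Q^*}(\beta_i,\beta_j)$ times in $\rep_{\alpha} Q^*$. Thus $\rep_{\alpha} Q^* \simeq \mathfrak{m} \oplus C$ for some $H$-module $C$. It follows that $S \times \rep_{\alpha} Q^*$ is locally $H$-isomorphic to $\rep_{\alpha} Q^{\circ} \oplus C$. This module is $N_{\xi}$, because $\rep_{\alpha} Q \simeq N_{\xi} \oplus \mathfrak{m}$.

For the last statement, whenever there are arrows $v \to w$, put $\alpha(v)\alpha(w)$ of them in $Q^{\circ}$. Choose them so that their maps in $V_{\xi}$ span the maps of all arrows $v \to w$. Restriction to $Q^{\circ}$ then changes neither the subrepresentations of the $W_i$ nor the morphisms between them. In particular $\chi_{Q^*}(\beta_i,\beta_j) \leq \chi_{Q^{\circ}}(\beta_i,\beta_j) \leq \delta_{ij}$.
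\end{proof}

\section{Local rings along a stratum.}

In this section we prove Theorem~\ref{moduli}. The idea is to recover a configuration of points on $\PP^1$ from a local ring, by means of an adjoint linear system as in the Noether--Fano method.

Start with the quiver $\tilde{D}_4$ with four arrows pointing to the central vertex $0$, and put $\delta = (1,1,1,1;2)$ and $\theta = (-1,-1,-1,-1;2)$. The moduli space for $\delta$ is that of four points on a line, so the cross ratio identifies it with $\PP^1$. Let $W_t$ be the polystable representation given by $t \in \PP^1$. For $t \notin \{0,1,\infty\}$ it is stable. For $t \in \{0,1,\infty\}$ it is a sum of two stable representations, each determined by its dimension vector.

Form $Q$ by adding a vertex $*$ of weight $0$, three arrows $* \to 0$ and three arrows $0 \to *$. Let $W_*$ be the vertex simple at $*$, with dimension vector $\epsilon$. Put $M_n = M^{ss}_{n\delta+\epsilon}(Q,\theta)$ and $M = M_{10}$. The points
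\[
\xi_t = W_0^{\oplus 3} \oplus W_1^{\oplus 3} \oplus W_{\infty}^{\oplus 3} \oplus W_t \oplus W_*, \qquad t \in \C \setminus \{0,1\},
\]
of $M$ all have the same representation type.

\begin{lemma} \label{intrinsic}
Every $M_n$ has stable points. An isomorphism between open subsets of $M$ takes the generic point of each stratum meeting its domain to the generic point of a stratum.
\end{lemma}

\begin{proof}
Let $\alpha = n\delta+\epsilon$. A semistable representation which is not stable has a subrepresentation or a quotient of dimension vector $\gamma \neq 0$ with $\gamma(*)=0$ and $\theta(\gamma)=0$. For such $\gamma$ we have $\gamma(0) \geq 1$, $\chi_Q(\gamma,\delta)=\chi_Q(\delta,\gamma)=0$ and $\chi_Q(\gamma,\gamma) \geq 0$. Counting pairs of a representation and a subrepresentation shows that the two corresponding loci have codimension at least
\[
-\chi_Q(\gamma,\alpha-\gamma) = -\chi_Q(\alpha-\gamma,\gamma) = 3\gamma(0)+\chi_Q(\gamma,\gamma) \geq 3 .
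\]
The semistable locus is not empty, so stable points exist.

We now use a theorem of Schwarz \cite[Theorem 1.3(2) and Proposition 2.2]{Schwarz}. Suppose that a reductive group acts on an irreducible smooth affine variety, and that outside codimension three all orbits are closed with trivial stabilizer. Then the values of the vector fields of the quotient at any point form exactly the tangent space to the stratum through that point.

Apply this to $GL(\alpha)/\C^*$ over the affine open subsets of $M$. It shows that local isomorphisms of $M$ preserve the dimension of the stratum through a point. The strata are irreducible and finite in number, so the lemma follows.
\end{proof}

Let $X = (\PP^1)^{10}$, and let $D \subset X$ be the divisor on which some coordinate lies in $\{0,1,\infty\}$. Let $\Sigma_t \subset X$ be the finite set of orderings of $(0,0,0,1,1,1,\infty,\infty,\infty,t)$.

\begin{lemma} \label{rigid}
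Let $\psi : U \to U'$ be an isomorphism between open neighborhoods of $\Sigma_t$ and $\Sigma_s$ in $X$, with $\psi(D \cap U) = D \cap U'$. Then $\psi$ extends to an automorphism of the pair $(X,D)$.
\end{lemma}

\begin{proof}
The divisor $4K_X+3D$ has degree $(1,\hdots,1)$, so it is very ample. Its sections are the rational $4$-canonical forms $\omega$ which are regular off $D$ and have poles of order at most $3$ along $D$. It suffices to show that $\psi^*\omega$ is again such a form, since the same argument applies to $\psi^{-1}$.

The required bound is clear along prime divisors which meet $U$, and these include all components of $D$. Let $F$ be a prime divisor disjoint from $U$, with valuation $\nu$. The closure $C$ of the image of its generic point under the rational map $\psi$ is disjoint from $U'$.

Choose \'etale coordinates $z_1,\hdots,z_{10}$ at a general point of $C$ in which $C = \{ z_1 = \hdots = z_c = 0 \}$ and $D = \{ z_1 \cdots z_d = 0 \}$, where $0 \leq d \leq c$. For $i \leq c$ put $\nu_i = \nu(\psi^*z_i) \geq 1$. The pullback of $dz_1 \wedge \hdots \wedge dz_{10}$ has order at least $\sum_{i \leq c} \nu_i - 1$ along $F$. Hence
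\[
\nu(\psi^*\omega) \ \geq\ 4\Big(\sum_{i \leq c} \nu_i - 1\Big) - 3\sum_{i \leq d} \nu_i \ \geq\ d + 4(c-d) - 4 .
\]
The right hand side is negative only if $c=d \leq 3$. In that case $C$ is an intersection of at most three components of $D$. Every such non-empty intersection meets $\Sigma_s \subset U'$, which is impossible. So $\psi^*\omega$ is regular along $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moduli}]
Direct sums define morphisms
\[
a : \PP^1 \times M_9 \to M, \qquad b : \Sym^{10} \PP^1 \to M,
\]
with $a(u,V) = W_u \oplus V$ and $b(u_1,\hdots,u_{10}) = W_{u_1} \oplus \hdots \oplus W_{u_{10}} \oplus W_*$. Both have finite fibers and $b$ is proper. The map $a$ is proper too. Indeed, $M_9$ is projective over $\iss_{9\delta+\epsilon} Q$, which is closed in $\iss_{10\delta+\epsilon} Q$ because invariants are generated by traces \cite{LP}.

As $M_9$ has stable points, $a$ is generically injective, and so is $b$. Thus they are the normalizations of their images $Z_a \supset Z_b$. The sets $Z_a$ and $Z_b$ are closures of strata. So are the three divisors in $Z_b$ on which some $u_i$ equals $0$, $1$ or $\infty$. All five sets contain every $\xi_t$.

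Suppose that some $(M,\xi_{t_0})$ is isomorphic to $(M,\xi_s)$ for infinitely many $s$. By Lemma~\ref{intrinsic}, each isomorphism induces a map from the closures of strata through $\xi_{t_0}$ to the closures of strata of $M$. There are finitely many such maps. Hence there is an infinite set $I$ such that, for $s,t \in I$, some isomorphism $\phi : (M,\xi_t) \simeq (M,\xi_s)$ preserves each of the five sets.

The map $\phi$ induces an automorphism of the field $\C(Z_b) = \C(\Sym^{10}\PP^1)$. It also lifts to the normalization of $Z_a$. The reduced fiber of $a$ over the generic point of $Z_b$ is the generic point of $\PP^1 \times \Sym^9 \PP^1$. So the automorphism extends to the field $\C(\PP^1 \times \Sym^9 \PP^1)$, and hence to its Galois closure $\C(X)$.

Now $X$ is the normalization of $Z_b$ in $\C(X)$. Therefore the restriction of $\phi$ to $Z_b$ lifts to an isomorphism $\psi$ as in Lemma~\ref{rigid}, with $\psi(\Sigma_t) = \Sigma_s$. By that lemma $\psi$ lies in the finite group $\mathrm{Aut}(X,D) = \mathfrak{S}_3 \wr \mathfrak{S}_{10}$. For fixed $t$ this leaves finitely many values of $s$, a contradiction.
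\end{proof}

\section{Torus knot groups.}

In this section we return to the application in \cite[\S\S 6--7]{AL}. Modulo its center, the torus knot group $\langle a,b \mid a^p=b^q \rangle$ is the free product $\Z_p * \Z_q$. A representation of the latter is a vector space with two decompositions
\[
E_1 \oplus \hdots \oplus E_p = F_1 \oplus \hdots \oplus F_q .
\]
The stack $\mathfrak{X}$ of these representations, with fixed dimensions of the summands, is open in a moduli stack for the complete bipartite quiver on $p+q$ vertices. The one-dimensional representation $V_{ij}$ with $E_i = F_j = \C$ has dimension vector $e_i+f_j$, where $e_i$ and $f_j$ are the basis vectors of the two vertices.

Let $V = \bigoplus V_{ij}^{\oplus m_{ij}}$, and let $\Delta$ be the bipartite graph with an edge $(i,j)$ whenever $m_{ij}>0$. The local quiver at $V$ has the edges of $\Delta$ as its vertices, with one arrow in each direction between any two disjoint edges. Let $H$ and $N$ be its base change group and representation space for the dimension vector $(m_{ij})$.

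\begin{theorem} \label{forest}
The following are equivalent.
\begin{enumerate}
\item $\Delta$ is a forest.
\item $(\mathfrak{X},V) \simeq ([N/H],0)$.
\item $(\mathfrak{X},V) \sim ([N/H],0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3). A cycle in $\Delta$ gives a linear relation between the vectors $e_i+f_j$, so (3) implies (1) by Theorem~\ref{main}.

We prove that (1) implies (2) by induction on the number of edges, starting with $V=0$. By symmetry we may assume that a left vertex $i$ is a leaf, with edge $(i,j)$. At $V$ we then have $E_i \subset F_j$.

For a representation near $V$ put $A = E_i$ and $B = \bigoplus_{h \neq i} E_h$. Let $A'$ be the projection of $A$ to $F_j$, and put $B' = (F_j \cap B) \oplus \bigoplus_{h \neq j} F_h$. At $V$ we have $A'=A$ and $B'=B$. Hence, on a Zariski neighborhood of $V$, we have $F_j = A' \oplus (F_j \cap B)$, and $A'$ and $B'$ are the graphs of maps $x : A \to B$ and $y : B \to A$ with $1-yx$ invertible. Projection along $A$ carries the decomposition of $B'$ to a decomposition $B = \bigoplus_h \overline{F}_h$. This makes $B$ a representation of $\Z_p * \Z_q$ near $V' = V/V_{ij}^{\oplus m_{ij}}$.

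The maps $x$ and $y$ satisfy
\[
y(\overline{F}_j) = 0, \qquad x(A) \subset \bigoplus_{h \neq j} \overline{F}_h .
\]
The first condition says that the $j$-th summand of $B'$ lies in $B$. The second says that $A \subset A' \oplus \bigoplus_{h \neq j} F_h$, as one sees from the identity $(1-yx)u = (u+xu)-(yxu+xu)$ for $u \in A$. Conversely, any $x$ and $y$ satisfying these conditions, with $1-yx$ invertible, come from a unique representation. Namely, take $F_j$ to be the sum of $\overline{F}_j$ and the graph of $x$, and for $h \neq j$ take $F_h$ to be the graph of $y$ on $\overline{F}_h$.

These constructions work in families. Let $\mathfrak{X}'$ be the stack containing $V'$. Then $\mathfrak{X}$ is, near $V$, open in the total space of the vector bundle
\[
\Hom\Big(A,\bigoplus_{h \neq j} \overline{F}_h\Big) \oplus \Hom(B/\overline{F}_j,A)
\]
over $BGL_{m_{ij}} \times \mathfrak{X}'$, with $V$ on the zero section. By induction and Lemma~\ref{lift}(2), it is locally isomorphic to the quotient stack of an $H$-module at the origin. This module is the tangent space at $V$, which is $N$.
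\end{proof}

\end{document}
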